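\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}^\tau}
\newcommand{\EE}{\mathbf{E}^\tau}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hX}{\hat{X}}
\newcommand{\oG}{\overline{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
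\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Rate of convergence for the random walk among random traps]{The rate of convergence in the scaling limit of the random walk among random traps on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouchaud's trap model on $\Z^d$, with asymmetry $a\in[0,1]$ and independent depths of tail index $\alpha\in(0,1)$, is known to converge to the fractional kinetics process in almost every environment. We find the speed of this convergence for $d\ge3$. For Pareto depths and on the time scale $t$, the Kantorovich distance on Skorokhod space between the quenched law and its limit is almost surely $t^{-\gamma+o(1)}$, where $\gamma=\min\{\alpha(d-2)/(2d),\,1-\alpha,\,a\}$ and the last entry is omitted if $a=0$. The proof builds a coupling scale by scale, using the traps as a skeleton. It relies on nearly optimal asymptotics for the Green function, which we establish without any moment condition on the conductances.
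\end{abstract}

\maketitle

\section{Introduction}

Let $\tau=(\tau_x)_{x\in\Z^d}$ be independent and identically distributed under $\P$, with $\tau_0\ge1$ and, for some $\alpha\in(0,1)$,
\begin{equation}\label{tail}
\P[\tau_0>y]\sim y^{-\alpha}\qquad(y\to+\infty).
\end{equation}
Given $a\in[0,1]$, \emph{Bouchaud's trap model} is the Markov chain $X$ that jumps from $x$ to a neighbour $y$ at rate $\tau_y^a/\tau_x^{1-a}$. Its law when started from $x$ is $\PP_x$. Dividing each holding time at $x$ by $\tau_x$ produces the walk $\hX$ whose jump rates are the conductances $\cc_{xy}=(\tau_x\tau_y)^a$. We assume $d\ge3$, write $G(x,y)$ for the Green function of $\hX$, and set
$$
g_x=G(x,x),\qquad \oG=\lim_{\tau_0\to+\infty}g_0 .
$$
Let $B$ be the Brownian scaling limit of $\hX$ \cite{BD}, with covariance $\sigma^2\mathrm{Id}$. Let $H$ be an independent subordinator with Laplace exponent
\begin{equation}\label{psi}
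\psi(\lambda)=\int_0^\infty\E\Big[\frac{\lambda y}{1+\lambda y\oG}\Big]\frac{\alpha\dd y}{y^{\alpha+1}}
=\Gamma(1+\alpha)\Gamma(1-\alpha)\,\E\big[\oG^{\,\alpha-1}\big]\lambda^\alpha .
\end{equation}
The process $Z=B\circ H^{-1}$ is the \emph{fractional kinetics process}. The main theorem of Mourrat \cite{Mou} states that, for $d\ge5$ and almost every $\tau$, the process $X^{(t)}(s)=t^{-\alpha/2}X_{ts}$ converges in law to $Z$ under $\PP_0$, for the $J_1$ topology. Barlow and \v Cern\'y \cite{BaC} proved this convergence for $d\ge3$. Our aim is to find its speed.

We metrize the $J_1$ topology on $D([0,\infty),\R^d)$ as in \cite[Section~16]{Bil}. Let $d_n(x,y)$ be the infimum of $\|\lambda-\mathrm{id}\|_\infty\vee\|x\circ\lambda-y\|_\infty$ over the increasing homeomorphisms $\lambda$ of $[0,n]$, let $f_n(s)=1\wedge(n-s)_+$, and put
$$
\mathfrak d(x,y)=\sum_{n\ge1}2^{-n}\big(1\wedge d_n(f_nx,f_ny)\big).
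$$
The Kantorovich distance $W$ between two processes is the infimum of the expectation of $\mathfrak d$ over all couplings. It metrizes convergence in law. We write $W_t=W(X^{(t)},Z)$, where $X^{(t)}$ is taken under $\PP_0$, and define
$$
\gamma_d=\frac{\alpha(d-2)}{2d},\qquad
\gamma=\begin{cases}\min\{\gamma_d,\,1-\alpha,\,a\}&\text{if }a>0,\\ \min\{\gamma_d,\,1-\alpha\}&\text{if }a=0.\end{cases}
$$

\begin{thm}\label{main}
Let $d\ge3$. For almost every environment, the following hold as $t\to+\infty$.
\begin{enumerate}
\item If $\P[\tau_0>y]=y^{-\alpha}(1+O(y^{-\beta}))$ for some $\beta>0$, then $W_t\le t^{-\min\{\gamma,\beta\}+o(1)}$.
\item For every law satisfying \eqref{tail}, $W_t\ge t^{-\gamma_d-o(1)}$.
\item If $\P[\tau_0>y]=y^{-\alpha}$ for $y\ge1$, then $W_t=t^{-\gamma+o(1)}$.
\end{enumerate}
\end{thm}

Part (3) concerns the usual form of the model, in which the energies $\log\tau_x$ are exponential. Each entry in $\gamma$ has its own cause. The process $Z$ may stop anywhere, while $X^{(t)}$ can only stop at traps of depth about $t$, and these are $t^{-\gamma_d}$ apart after rescaling. The absence of traps of depth less than $1$ changes the clock by a relative amount $t^{\alpha-1}$. Finally, when $a>0$, the edges at a trap of depth $t$ still have a resistance of order $t^{-a}$, which is absent from \eqref{psi}.

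The scaling limit was first obtained by Ben Arous and \v Cern\'y \cite{BC} for $a=0$. Besides \cite{BaC,Mou}, see \cite{Cer,GS} for $d=2$ and for aging. These works give no rate, and we know of none for the non-integrable model in dimension $d\ge2$. Rates are known in dimension one when the depths are integrable \cite{ACK,Ois}. They are also known for continuous time random walks \cite{Bus,SK}, where the waiting times are renewed at each step and there is no environment. For diffusive walks among random conductances, quantitative central and local limit theorems appear in \cite{Mou2,AN,DG}. On percolation clusters, Gu, Su and Xu \cite{GSX} use optimal transport to couple the whole path with a Brownian motion, with an error $T^{1/3+o(1)}$ up to time $T$.

Parts (1) and (3) will be deduced from the next result, which only requires \eqref{tail}.

\begin{thm}\label{coupling}
There is $C$ such that the following holds for all small $\delta>0$. There are compound Poisson subordinators $H_*$, independent of $B$, whose laws depend on $t$ and $\delta$ but not on $\tau$, and whose Laplace exponents satisfy
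\begin{equation}\label{psistar}
\psi_*(\lambda/t)=\E\Big[\frac{\lambda\tau_0}{t+\lambda\tau_0g_0}\Big]+o(1/t)\qquad\text{for each }\lambda\ge1,
\end{equation}
such that $Z_*=B\circ H_*^{-1}$ satisfies, almost surely for all large $t$,
$$
W\big(X^{(t)},Z_*^{(t)}\big)\le t^{C\delta}e_t,\qquad e_t=t^{-\gamma_d}+t^{\alpha-1+\sqrt\delta\,(1-\alpha-\gamma_d)} .
$$
\end{thm}

Since $t^\alpha\psi_*(\lambda/t)\to\psi(\lambda)$, this theorem contains the qualitative scaling limit.

Here is the idea of the proof. Let $N\approx t^{\alpha/2}$. Traps of depth $R^{2/\alpha}$ are $R^{2/d}$ apart, and the walk travels a distance $R$ between two of them. For each dyadic $R\le N$ we form a hybrid path. It keeps the visits of $X$ to the traps deeper than $R^{2/\alpha}$, and joins them by Brownian bridges that carry independent Poisson waiting times. Small $R$ gives nearly $X$, and $R=N$ gives nearly $Z_*$. Two consecutive hybrids differ along about $N^2/R^2$ conditionally independent pieces. We couple each pair of pieces with a spatial error whose $d$-th moment is about $R^2$. The largest of these errors is then about $N^{2/d}$, whatever the value of $R$. The errors in time are small enough to be added.

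This scheme is modelled on the dyadic construction of Koml\'os, Major and Tusn\'ady \cite{KMT}, with traps in the place of dyadic times. Traps are matched with Lebesgue measure by the bisection method of \cite{AKT,SY}. Traps that lie too close together are set aside, as in \cite{BCM}. The replacement of sparse obstacles by a killing rate equal to their density of capacity is classical \cite{CM}. Our corrector bounds follow the strategy of Gloria and Otto \cite{GO}. The versions for unbounded conductances in \cite{AN,GQ} require moments that are infinite here, so we give a proof.

We do not identify the factor $t^{o(1)}$. As with any rate, the exponent refers to the chosen metric. In dimension two we only observe, in Section~\ref{s:concl}, that no polynomial rate is possible.

Sections~\ref{s:harm} and~\ref{s:green} are devoted to $\hX$. Sections~\ref{s:traps} and~\ref{s:next} describe the deep traps and the motion between them. The coupling is built in Sections~\ref{s:skel} and~\ref{s:scale}. We prove the upper bound in Section~\ref{s:ident} and the lower bounds in Section~\ref{s:concl}. An appendix collects three auxiliary facts.

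\medskip\noindent\textbf{Conventions.} Let $N=2^J$ be such that $N\le t^{\alpha/2}<2N$, and let $L=N^\delta$. We write $U\lesssim V$, or $U=\tO(V)$, if $|U|\le L^CV$ for all large $N$, \emph{with $C$ independent of $\delta$}. The parameter $\delta$ is taken small compared with the finitely many such constants. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. An event of the environment that holds w.o.p.\ holds almost surely for large $N$. Estimates are uniform over sites within distance $N^k$ of the origin, for any fixed $k$. We put $\jb{x}=1\vee|x|$, and $\mathbf e$ denotes an independent exponential variable of mean one.

\section{Harmonic coordinates}\label{s:harm}

We orient the edges along the coordinate axes, and write $\nabla$ for the discrete gradient and $\nabla^*$ for its adjoint. The generator of $\hX$ is $\LL=-\nabla^*\cc\nabla$. Let
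$$
|\nabla u|(x)=\sum_{e\ni x}|\nabla u(e)|,\qquad \sF u(x)=\sum_{e\ni x}\cc_e|\nabla u(e)| .
$$

\begin{prop}\label{corrector}
There are $\sigma>0$ and stationary fields $\phi$, $\Psi$ such that $\Phi(x)=x+\phi(x)$ satisfies
\begin{equation}\label{harm}
\LL\Phi=0,\qquad \sum_{e\ni x}\cc_e\nabla\Phi(e)\otimes\nabla\Phi(e)=\sigma^2\mathrm{Id}+\nabla^*\Psi(x),
\end{equation}
and $\phi$, $\Psi$, $\sF\Phi$ have moments of all orders.
\end{prop}

Call an edge \emph{strong} if $\cc_e>K$, and let $\cC(x)$ be the set of sites joined to $x$ by strong edges, including $x$. Every strong edge has an endpoint with $\tau^{2a}>K$. By counting connected sets, we can thus fix $K$ so large that $|\cC(0)|$ has an exponential tail. Let $\pi(x)$ be the barycentre of $\cC(x)$. The field $\pi(x)-x$ is stationary with all moments, and $\nabla\pi$ vanishes on strong edges.

For every function $u$,
\begin{equation}\label{flux}
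\sF u(x)\le C\sum_{z\in\cC(x)}\big(|\nabla u|(z)+|\LL u(z)|\big).
\end{equation}
Indeed, let $e$ be an edge inside $\cC(x)$, and let $s$ lie strictly between the values of $u$ at its ends. Sum $\LL u$ over $\{z\in\cC(x):u(z)>s\}$. The edges from this set to the rest of $\cC(x)$ all contribute with the same sign, and the edges leaving $\cC(x)$ have conductance at most $K$.

\begin{lem}\label{decay}
Consider any bounded conductances $\cc\ge1$, and let $\mu\in(0,1]$. Let $v\in\ell^2$ solve either $(\mu-\LL)v=\1_0$, or $(\mu-\LL)v=\nabla^*f$ with $|f(e)|\le\jb{e}^{5/4-d}$. There are $C,c>0$, depending only on $d$, such that
$$
\sum_{|x|\ge\rho}\big(|\nabla v|(x)^2+|\LL v(x)|^2\big)\le C(1+\rho)^{-c}\qquad(\rho\ge0).
$$
\end{lem}

\begin{proof}
Write $I(u)=\mu\sum u^2+\sum\cc(\nabla u)^2$. In the first case, testing the equation with $v\wedge s$ gives $I(v\wedge s)\le s$. The Sobolev inequality on $\Z^d$ then gives $|\{v\ge s\}|\le Cs^{-d/(d-2)}$. By the maximum principle, this set is connected and contains $0$ unless it is empty. Hence $v(x)\le C\jb{x}^{-1/3}$. Taking $s=C\jb{\rho}^{-1/3}$ proves the claim, with $c=1/3$.

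In the second case, $\sum_{|e|\ge\rho}f^2\le C\jb{\rho}^{-1/2}$, and so $I(v)\le C$. Write $v(x)=\sum f\,\nabla(\mu-\LL)^{-1}\1_x$ and split the sum at $|e|=|x|/2$. The first case yields $|v(x)|\le C\jb{x}^{-1/6}$. Let $v^s$ be $v$ truncated at $\pm s$, with $s=C\rho^{-1/6}$. Testing with $v^s$ and splitting at $|e|=\rho^{1/9}$, we get for $\rho\ge1$
$$
I(v^s)\le\sum f\,\nabla v^s\le Cs\rho^{5/36}+C\rho^{-1/36}\le C\rho^{-1/36}.
$$
Since $v^s=v$ outside the ball of radius $\rho/2$, the lemma follows.
\end{proof}

We shall use the following inequality \cite{BBLM}. If $F$ is a function of independent variables, and $F^z$ is obtained by resampling the variable of index $z$, then for $p\ge2$,
\begin{equation}\label{ES}
\|F-\E F\|_p\le C_p\Big\|\Big(\sum_z(F-F^z)^2\Big)^{1/2}\Big\|_p .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{corrector}]
We first replace $\cc$ by $\cc\wedge n$ with $n>K$, set $\mu=1/n$, and let $\phi$ be the bounded stationary solution of $\mu\phi=\LL\Phi$. It is centred. We work with one coordinate at a time, and all constants are independent of $n$.

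\emph{Step 1.} Let $p$ be a large odd integer and $\chi=\Phi-\pi$, which is stationary. On an edge $xy$ we have $\nabla(\chi^p)=w\nabla\chi$, where $w$ is comparable to $\chi(x)^{p-1}+\chi(y)^{p-1}$. Multiply the equation by $\chi^p$ and take expectations. Young's inequality gives
$$
\mu\E[\chi^{p+1}]+\E[\cc w(\nabla\chi)^2]\le C+C\,\E[\cc w(\nabla\pi)^2]\le C(1+\|\chi\|_p^{p-1}),
$$
where edge terms are summed over the $d$ directions, and we used that $\cc\le K$ wherever $\nabla\pi\ne0$. Moreover $\cc w(\nabla\chi)^2\ge c|\nabla\chi|^{p+1}$. By \eqref{flux} and H\"older's inequality,
\begin{equation}\label{cacc}
\|\sF\Phi\|_{p+1/2}\le C\big(1+\|\phi\|_p^{(p-1)/(p+1)}\big).
\end{equation}

\emph{Step 2.} Let a superscript $z$ indicate that $\tau_z$ has been resampled. Then $(\mu-\LL)(\phi^z-\phi)=(\LL^z-\LL)\Phi^z$, and $|\cc^z-\cc|\le\cc\,\cc^z$. Consequently, if $(\mu-\LL)v$ has finite support,
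\begin{equation}\label{sens}
\Big|\sum(\phi^z-\phi)\,(\mu-\LL)v\Big|\le\sF v(z)\,(\sF\Phi)^z(z).
\end{equation}
Let $v$ be as in Lemma~\ref{decay}, and let $S_\rho$ be the largest $|\cC(z)|$ with $|z|\le2\rho$. By \eqref{flux}, the sum of $\sF v(z)^2$ over $\rho\le\jb z<2\rho$ is at most $CS_\rho^3\rho^{-c}$. On this annulus we bound $(\sF\Phi)^z(z)$ by its maximum. Summing over dyadic $\rho$ gives, for $p>2d/c$,
\begin{equation}\label{annuli}
\begin{split}
\Big\|\Big(\sum_z\sF v(z)^2(\sF\Phi)^z(z)^2\Big)^{1/2}\Big\|_p
&\le C\sum_\rho\rho^{\frac dp-\frac c2}\big\|S_\rho^{3/2}\big\|_{p(2p+1)}\|\sF\Phi\|_{p+1/2}\\
&\le C\|\sF\Phi\|_{p+1/2}.
\end{split}
\end{equation}
With $(\mu-\LL)v=\1_0$, inequality \eqref{ES} now gives $\|\phi\|_p\le C\|\sF\Phi\|_{p+1/2}$. In view of \eqref{cacc}, all moments of $\phi$ and $\sF\Phi$ are bounded uniformly in $n$.

\emph{Step 3.} Let $q(x)=\sum_{e\ni x}\cc_e\nabla\Phi(e)\otimes\nabla\pi(e)$. We claim that, for finitely supported $h$ with $|h(x)|\le\jb x^{1-d}$,
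\begin{equation}\label{hq}
\Big\|\sum h\,(q-\E q)\Big\|_p\le C_p .
\end{equation}
An entry of $\sum hq$ has the form $\sum f\,\nabla\Phi_i$, where $f(xy)=(h(x)+h(y))\cc_{xy}\nabla\pi_k(xy)$. Resampling $\tau_z$ changes it by $\sum(f^z-f)\nabla\Phi_i^z+\sum f\,\nabla(\phi_i^z-\phi_i)$. The first sum only involves edges that touch the clusters, in either environment, of $z$ and of its neighbours. Its $L^p$ norm is at most $C\jb z^{1-d}$, which is square summable. For the second sum, $\sup_e|f(e)|\jb e^{d-5/4}$ has all moments, so \eqref{sens} and \eqref{annuli} apply after division by this factor. Thus \eqref{ES} and H\"older's inequality prove \eqref{hq}.

\emph{Step 4.} Let $n\to\infty$ along a sequence for which $\phi$ converges weakly in every $L^p$. Testing on events where the conductances at $0$ are bounded shows that $\LL\Phi=0$ in the limit. The moments of $\sF\Phi$ are finite by \eqref{flux}. The bound \eqref{hq} passes to the limit, and extends to summable $h$. Let $G^\circ_\mu=(\mu+\nabla^*\nabla)^{-1}\1_0$, which satisfies $|\nabla G_\mu^\circ|(x)\le C\jb x^{1-d}$. In the identity
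$$
q-\E q=\mu G_\mu^\circ*(q-\E q)+\nabla^*\big(\nabla G_\mu^\circ*(q-\E q)\big),
$$
let $\mu\to0$. The first term vanishes by the mean ergodic theorem. Taking a weak limit in the second, we find that $q-\E q$ is the divergence of a stationary field with all moments.

Since $\LL\Phi=0$, the sum in \eqref{harm} equals
$$
q(x)+\sum_{y\sim x}\cc_{xy}(\Phi(y)-\Phi(x))\otimes(\chi(y)+\chi(x)).
$$
The last summand is antisymmetric in $x,y$, so this term is also such a divergence. The construction respects the symmetries of the lattice, hence $\E q=\sigma^2\mathrm{Id}$. Finally, $\sigma^2\ge2$ because $\cc\ge1$ and $\E\nabla\phi=0$.
\end{proof}

\section{The Green function}\label{s:green}

Let $p_s$ be the heat kernel of $\hX$, let $\pp_s$ be the centred Gaussian density of covariance $s\sigma^2\mathrm{Id}$, and put $G_m=\int_0^\infty e^{-ms}p_s\dd s$ and $\sG_m=\int_0^\infty e^{-ms}\pp_s\dd s$. Up to constant factors, $\sG_m(x)$ is $|x|^{2-d}(1+\sqrt m|x|)^{(d-3)/2}e^{-\sqrt{2m}|x|/\sigma}$. Also, $|\nabla\log\sG_m(x)|\le C(|x|^{-1}+\sqrt m)$. Nash's inequality gives $p_s\le Cs^{-d/2}$ \cite[Appendix]{Mou}, whence
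\begin{equation}\label{diag}
g_x\le C,\qquad 0\le g_x-G_m(x,x)\le C\sqrt m .
\end{equation}

W.o.p., the quantities $|\phi|$, $|\Psi|$, $\sF\Phi$ and $|\cC|$ at $x$ are at most $(N\vee|x|)^\delta$ for all $x\in\Z^d$. We work on this event. Lemma~\ref{resist} gives $g_x^{-1}\lesssim1$. The martingale $\Phi(\hX)$ has jumps and variance rate $\tO(1)$. By Freedman's inequality, for $s,\lambda\ge1$ at most polynomial in $N$,
\begin{equation}\label{displ}
\PP_x\Big[\sup_{v\le s}|\hX_v-x|\ge L^C\lambda\sqrt s\Big]\le Ce^{-\lambda}.
\end{equation}
Together with the bound on $p_s$, this gives
\begin{equation}\label{Gupper}
G(x,y)\lesssim\jb{x-y}^{2-d}.
\end{equation}
The next lemma shows in particular that $\sigma$ is the constant of the introduction.

\begin{lem}\label{lclt}
For $1\le s\le N^4$, we have $|p_s(x,y)-\pp_s(y-x)|\lesssim s^{-(d+1)/2}$.
\end{lem}

\begin{proof}
Fix $x$ and write $p_v=p_v(x,\cdot)$. Since $p_{2s}(x,y)=\sum_zp_s(x,z)p_s(y,z)$, it suffices to prove that
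\begin{equation}\label{l2}
\|p_s-\pp_s(\cdot-x)\|_{\ell^2}\lesssim s^{-1/2-d/4}.
\end{equation}
By \eqref{displ}, only the sites $y$ within distance $N^3$ of $x$ matter. The spectral theorem and \eqref{displ} give
\begin{equation}\label{spectral}
\|p_v\|_{\ell^2}+v^{1/2}\|\nabla p_v\|_{\ell^2}+v\|\partial_vp_v\|_{\ell^2}\le Cv^{-d/4},\qquad\|\nabla p_v\|_{\ell^1}\lesssim v^{-1/2}.
\end{equation}
For a large constant $C$, set $U_v(z)=\pp_{v+L^C}(\Phi(z)-y)$ and
$$
k_i(v,h)=(v+L^C)^{-(d+i)/2}\exp\big(-c|h|^2/(v+L^C)\big).
$$
Let $P$ be a bounded solution of $\partial_vP=\LL P$. Expand $\LL U$ to second order, insert \eqref{harm}, and sum by parts in the term containing $\Psi$. Up to a negligible error, this yields
\begin{multline*}
\Big|\frac{\mathrm d}{\mathrm dv}\sum_zP_v(z)U_{s-v}(z)\Big|\\
\lesssim\sum_h\Big(|\nabla P_v|(y+h)\,k_2(s-v,h)+|P_v(y+h)|\,k_3(s-v,h)\Big).
\end{multline*}
We use $P_v=p_v$ on $[0,s/2]$, and $P_v=p_v-p_s(y)$ on $[s/2,s]$. The two integrals of the derivative add up to
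\begin{equation}\label{duhamel}
p_s(y)\sum_zU_{s/2}(z)-U_s(x)+\sum_z\big(p_s(z)-p_s(y)\big)U_0(z).
\end{equation}
Take $\ell^2$ norms in $y$. On $[0,s/2]$, Young's inequality and \eqref{spectral} bound the derivative by $\tO(v^{-1/2}s^{-1-d/4})$. On $[s/2,s]$, we have
$$
\|p_v(\cdot+h)-p_s\|_{\ell^2}\le C(|h|+\sqrt{s-v})\,s^{-1/2-d/4},
$$
so the derivative is $\tO((1+s-v)^{-1}s^{-1/2-d/4})$. Hence \eqref{duhamel} has norm $\tO(s^{-1/2-d/4})$. By the last display with $v=s$, so does its third term. Finally, $\sum_zU_{s/2}(z)=1+\tO(s^{-1/2})$, and $U_s(x)$ may be replaced by $\pp_s(y-x)$ with an error of the same order as in \eqref{l2}.
\end{proof}

\begin{prop}\label{green}
Fix $A$. For $N^{-3}\le m\le N^{-\sqrt\delta}$ and $|x-y|\le L^Am^{-1/2}$,
\begin{gather}
G_m(x,y)=\big(1+\tO(|x-y|^{-1})\big)\,\sG_m(y-x)\qquad(x\ne y),\label{Gasym}\\
1\lesssim G_m(x,y)\,\jb{x-y}^{d-2}e^{\sqrt{2m}|x-y|/\sigma}\lesssim1 .\label{Gtwo}
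\end{gather}
\end{prop}

\begin{proof}
We first show that, for any fixed $A_0$, for $L^C\le s\le N^4$ and $|x-y|\le L^{A_0}\sqrt s$,
\begin{equation}\label{relative}
p_s(x,y)=\big(1+\tO(s^{-1/2})\big)\pp_s(y-x).
\end{equation}
Cut $[0,s]$ into $n=\lceil L^{2(A_0+A_1)}\rceil$ equal intervals. If $A_1$ is large, \eqref{displ} shows that forbidding increments longer than $L^{A_1}\sqrt{s/n}$ costs a negligible fraction of $\pp_s(y-x)$. Let $\xi=(y-x)/(\sigma^2s)$. Multiply the truncated kernel $p_{s/n}(z,z')$ by $\exp(\xi\cdot(z'-z)-\sigma^2|\xi|^2s/2n)$, which is bounded by the choice of $n$. Do the same with $\pp_{s/n}$.

By Lemma~\ref{lclt}, the two tilted kernels differ by $\tO(s^{-(d+1)/2})$, and their row and column sums are $1+\tO(s^{-1/2})$. By telescoping, their $n$-th powers differ by $\tO(s^{-(d+1)/2})$. At $(x,y)$, the $n$-th power of the Gaussian kernel is $(2\pi\sigma^2s)^{-d/2}(1+\tO(s^{-1/2}))$. Removing the tilt proves \eqref{relative}.

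If $|x-y|\ge L^C$, all but a negligible fraction of $G_m$ and $\sG_m$ comes from times $|x-y|^2\lesssim s\lesssim1/m$, by \eqref{displ}. Thus \eqref{relative} gives \eqref{Gasym}, and with it \eqref{Gtwo}. For $|x-y|<L^C$, only the lower bound in \eqref{Gtwo} needs an argument. It follows by stopping the walk when it reaches distance $L^C$ from $y$, which takes an expected time $\tO(1)$.
\end{proof}

\section{The distribution of deep traps}\label{s:traps}

For $j\ge0$, let
$$
R_j=2^j,\qquad\theta_j=R_j^{2/\alpha},\qquad\ell_j=R_j^{1/d},\qquad\eta_j=R_j^{2/d-1}=\ell_j^{2-d}=\theta_j^{-\gamma_d}.
$$
We use the indices $j_*\le j\le J$, where $j_*=\lfloor\sqrt\delta J\rfloor$, and write $R_*,\theta_*,\eta_*$ for the values at $j_*$. Note that $L^C\eta_j$ is always small. We drop the index $j$ when it is fixed.

A site $z$ is \emph{shallow} if $\tau_z\le\theta_*$. Otherwise, its \emph{level} is the largest $j\le J$ with $\tau_z>\theta_j$. A site of level $j$ is \emph{discarded} if another site of depth greater than $\theta_j$ lies within distance $\ell_j$. Let $\cD_j$ consist of the origin and of the sites of level at least $j$ that are not discarded. We have $\sum_j\ell_j^d\,\P[\tau_0>\theta_j]<\infty$. Hence, almost surely for large $N$, the origin is shallow and distinct points of $\cD_j$ are more than $\ell_j$ apart.

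Durations will be rounded and truncated. Let $u_j=\lceil M\theta_j\log N\rceil$, where $M$ is a large constant. For integers $0\le u\le u_j$, let $q_u(s)$ be the probability that $\lfloor s\mathbf e\rfloor\wedge u_j=u$, and define
\begin{gather*}
w^j_z(u)=g_z^{-1}q_u(\tau_zg_z)\1_{\{z\text{ has level }j\}},\qquad\nu_j(u)=\E[w^j_0(u)],\\
m_j=\E[g_0^{-1};\tau_0>\theta_j]=\sum_{i=j}^J\sum_u\nu_i(u).
\end{gather*}
By Lemma~\ref{resist}, $m_j$ is of order $R_j^{-2}$.

\begin{prop}\label{alloc}
There is $C$ such that, with $r=r_j=L^CR_j^{2/d}$, the following hold w.o.p.\ for all $j$ and $u$.
\begin{enumerate}
\item A ball of radius $\rho$ contains $\tO(1+\rho^d/R^2)$ points of $\cD_j$.
\item Let $(w_z,\bar w)$ be either $(g_z^{-1},m_j)$ or $(w_z^j(u),\nu_j(u))$. There are probability measures $\Lambda_z$, supported within distance $r$ of $z$, such that
$$
\sum_{z\in\cD_j}w_z\,\Lambda_z(\mathrm dz')=(1+\tO(\eta))\,\bar w\dd z' .
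$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be a stationary field with $0\le Y_z\le\1_{\{\tau_z>\theta_j\}}$, such that $Y_z$ depends only on the sites within distance $CR^{2/d}$ of $z$. Its sums over cubes of side $R^{2/d}$ are w.o.p.\ at most $L$, and they split into boundedly many independent families. By Bernstein's inequality, w.o.p.\ for every cube $\square$,
\begin{equation}\label{bern}
\sum_{z\in\square}(Y_z-\E Y_0)=\tO\big(1+(|\square|\,\E Y_0)^{1/2}\big).
\end{equation}
This proves (1). It also shows that $\square$ contains $\tO(1+|\square|/R^3)$ discarded sites of level at least $j$: apply it to the discarded sites with $\theta_j<\tau_z\le\theta_{2j}$, and to all sites with $\tau_z>\theta_{2j}$.

Next, we check that
\begin{equation}\label{maxweight}
w_z\lesssim R^2\bar w .
\end{equation}
This is clear for $g_z^{-1}$. Consider $w_z^j(u)$ with $j<J$, and let $g^*$ be the essential supremum of $\oG$. By Lemma~\ref{resist}, sites of level $j$ satisfy $\theta_j\lesssim\tau_zg_z\le\theta_{j+1}(g^*+o(1))$. For fixed $\eps>0$, with probability at least $c(\eps)R^{-2}$ the origin has level $j$ and $\tau_0g_0\ge(1-\eps)\theta_{j+1}g^*$. On this event, $q_u(\tau_zg_z)\lesssim N^{CM\eps}q_u(\tau_0g_0)$ for every value of $\tau_zg_z$ in the above range. Choosing $\eps$ small gives \eqref{maxweight}. For $j=J$, use the event $\{u_J\le\tau_0\le2u_J,\ \oG\ge g^*/2\}$ instead. These arguments also show that $\bar w\ge N^{-C}$.

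Let $g_z'$ be the Green function at $z$ of the walk killed at distance $\ell$ from $z$. By \eqref{Gupper}, $g'_z=(1+\tO(\eta))g_z$. Moreover,
\begin{equation}\label{qsens}
|s\,\partial_s\log q_u(s)|\le1+u/s\lesssim1\qquad\text{when }\theta_j\lesssim s .
\end{equation}
Replacing $g_z$ by $g_z'$ therefore multiplies $w_z$ by $1+\tO(\eta)$. Truncate the modified weights at the bound \eqref{maxweight}. Their mean is $(1+\tO(\eta))\bar w$, since the preceding estimates hold w.o.p.\ and $g_0^{-1}$ has all moments. We can now apply \eqref{bern}, and then remove the discarded sites. For cubes of side $\rho\in[R^{2/d},R]$, we obtain
\begin{equation}\label{discrep}
\sum_{z\in\square\cap\cD_j}w_z=\big(1+\tO(R^{2/d}/\rho)\big)\,\bar w\,|\square| .
\end{equation}

Take a dyadic grid of mesh about $L^CR^{2/d}$, so that the error in \eqref{discrep} is small, and spread each $w_z$ uniformly over its cell. Consider a density on a cube of side $\rho$ which is constant on each of the $2^d$ subcubes, and within a factor $1\pm\eps$ of its mean. It can be made uniform by moving points by at most $C\eps\rho$: shift the dividing hyperplanes, one coordinate after another. We do this at each dyadic scale up to $R$. By \eqref{discrep}, each scale costs a displacement $\tO(R^{2/d})$, and the final density is $(1+\tO(\eta))\bar w$.
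\end{proof}

\section{From one deep trap to the next}\label{s:next}

From now on, the environment is typical and $N$ is large. For $x\in\cD_j$, let $\cT$ be the hitting time of $\cD_j\setminus\{x\}$ by $\hX$, and let $P_j(x,y)=\PP_x[\hX_\cT=y]$.

\begin{prop}\label{trace}
Let $x\in\cD_j$ and $m=m_j$.
\begin{enumerate}
\item W.o.p.\ under $\PP_x$, we have $\cT\le LR^2$, and the walk stays within distance $\tO(R)$ of $x$ until time $\cT$. Moreover, $m\,\EE_x[\cT\wedge LR^2]=1+\tO(\eta)$.
\item Fix $A$. For $y\in\cD_j$ with $0<|y-x|\le L^AR$,
$$
P_j(x,y)=\big(1+\tO(\eta+|y-x|^{-1})\big)\,g_y^{-1}\,\sG_m(y-x).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cB\subset\cB'$ be the balls around $x$ of radii $L^{A'}R$ and $L^{A'+1}R$, with $A'$ large. We consider two cases: $f=1$ with $S=\cD_j\setminus\{x\}$, and $f=G_{m'}(\cdot,y)$ with $S=\cD_j\setminus\{x,y\}$ and $|m'/m-1|\le L^{-A'-2}$. Set
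$$
\cE f(v)=\sum_{z\in S\cap\cB'}\frac{G_m(v,z)}{G_m(z,z)}f(z)-m\sum_{z\in\cB'}G_m(v,z)f(z).
$$
Then
\begin{equation}\label{LE}
\LL\cE f=m\,\cE f+mf\qquad\text{on }\cB\setminus S .
\end{equation}
Let $\cN(v)$ be the term of the first sum for which $|z-v|\le\ell/2$, or $0$ if there is none. Thus $\cN\ge0$, $\cN=f$ on $S\cap\cB$, and $\cN=0$ on $\cD_j\setminus S$. We claim that
\begin{equation}\label{key}
\cE f=\cN+\tO(\eta)f\qquad\text{on $\cB$ and its boundary.}
\end{equation}
We treat the second case; in the first, omit all terms involving $y$. By \eqref{Gtwo},
\begin{equation}\label{3G}
G_m(v,z)f(z)\lesssim f(v)\big(\jb{v-z}^{2-d}+\jb{z-y}^{2-d}\big).
\end{equation}
There are $\tO(1)$ points of $S$ within distance $5r$ of $\{v,x,y\}$. Apart from $\cN(v)$, they contribute $\tO(\ell^{2-d})f(v)$. The same region contributes $\tO(mr^2)f(v)$ to the second sum, and the terms near the boundary of $\cB'$ are negligible relative to $f(v)$. Elsewhere, \eqref{diag}, \eqref{Gasym} and Proposition~\ref{alloc} turn both sums into the integral of $m\sG_m(v-z)\sG_{m'}(z-y)$, with a relative error $\tO(r/|v-z|+r/|z-y|)$ in the integrand. By \eqref{3G}, the total error is $\tO(mrR)f(v)=\tO(\eta)f(v)$. This proves \eqref{key}.

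Take $f=1$, and let $\cT'$ be the exit time from $\cB$. Here $\cN\le1$. By \eqref{LE}, \eqref{key} and Dynkin's formula, $\EE_v[\cT\wedge\cT']\le3/m$ for all $v\in\cB$. Hence $m(\cT\wedge\cT')$ has an exponential tail. With \eqref{displ}, this gives the first assertion of (1). It also gives $\PP_x[\cT'\le\cT]\le\exp(-L^{A+1})$ when $A'$ is large. Dynkin's formula started from $x$ now reads
$$
m\,\EE_x\int_0^{\cT\wedge\cT'}\big(1+\cN(\hX_s)+\tO(\eta)\big)\dd s=1+\tO(\eta).
$$
The contribution of $\cN$ is $\tO\big(m\ell^d\sum_{z\in S\cap\cB'}|z-x|^{2-d}\big)=\tO(1/R)$, and (1) follows.

For (2), let $\kappa=L^C\eta$ with $C$ large, and define $m_\pm$ by $(1\pm\kappa)m_\pm=(1\mp\kappa)m$. Let $f_\pm=G_{m_\pm}(\cdot,y)$, with corresponding terms $\cN_\pm$, and let $h=mG_m(\cN_-\1_\cB)$. By \eqref{3G} we have $\cN_-\lesssim f_-$, and then $h\lesssim m\ell^df_-$. We may thus assume that $h\le\kappa f_-/2$, and that the error in \eqref{key} is at most $\kappa f/2$. Put
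$$
V_+=(1+\kappa)f_+-\cE f_+,\qquad V_-=(1-\kappa)f_--\cE f_--h .
$$
On $\cB\setminus(S\cup\{y\})$, equation \eqref{LE} gives
$$
\LL V_+=-m(\kappa f_++\cE f_+)\le0,\qquad\LL V_-=m(\kappa f_--\cE f_-+\cN_--h)\ge0 .
$$
On $S\cap\cB$ we have $V_-\le0\le V_+$. By optional stopping, $P_j(x,y)$ lies between $V_-(x)/V_-(y)$ and $V_+(x)/V_+(y)$, up to an error $\tO(\exp(-L^{A+1}))$. This error is negligible relative to $\sG_m(y-x)$. At $x$ and at $y$ we have $V_\pm=(1+O(\kappa))f_\pm$, so \eqref{diag} and \eqref{Gasym} finish the proof.
\end{proof}

Summing over dyadic annuli with Proposition~\ref{alloc}(1), we deduce that for $x\in\cD_j$ and $\kappa_y=1\wedge(r/|y-x|)$,
\begin{equation}\label{averages}
\sum_yP_j(x,y)\,\kappa_y\lesssim\eta,\qquad\sum_yP_j(x,y)\,\kappa_y^d\,|y-x|^{d-2}\lesssim1,
\end{equation}
where the sums run over $|y-x|\lesssim R$.

An \emph{arrival} in $\cD_j$ is a visit to a point of $\cD_j$ other than the one visited last. Let $S^j_i$ be the time of the $i$-th arrival. By Proposition~\ref{trace}(1) and Azuma's inequality, w.o.p.\ from any starting point in $\cD_j$,
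\begin{equation}\label{azuma}
|m_jS^j_i-i|\lesssim\sqrt i+i\eta_j\qquad(1\le i\le N^3).
\end{equation}
In particular, there are $\tO(1+s/R_j^2)$ arrivals before any time $s\lesssim N^2$.

\section{The skeleton of the trajectory}\label{s:skel}

Between an arrival at $z\in\cD_j$ and the next arrival, the walk first makes a \emph{loop}, which ends with its last visit to $z$, and then an \emph{excursion}. Given the successive points of arrival, all loops and excursions are independent, and the law of an excursion depends only on its endpoints. The time spent by $\hX$ at $z$ during the loop is exponential. Its mean lies between $g_z'$ and $g_z$, so it equals $(1+\tO(\eta_j))g_z$.

Run $\hX$ from $0$ until the end of the loop that follows its $\lceil L\rceil$-th arrival in $\cD_J$. W.o.p., this takes a time $\tO(N^2)$. Cut this path into loops and excursions of level $J$. Then, for $j=J-1,\dots,j_*$, cut each excursion of level $j+1$ into loops and excursions of level $j$. Loops are never cut further. To a loop of level $j$ at $z$, other than the initial one, attach the integer $u$ obtained by rounding down the time that $X$ spends at $z$ during the loop, and truncating it at $u_j$. The \emph{skeleton of level $j$} is the ordered list of the pairs $(z,u)$ coming from loops of level at least $j$. To account for the shallow sites, we set
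$$
\bar u=\E[\tau_0;\tau_0\le\theta_*]/m_{j_*}\le C\theta_* .
$$

By a \emph{curve} we mean a continuous path in $\R_+\times\R^d$ with non-decreasing time coordinate. Two curves are \emph{$(\Delta_1,\Delta_2)$-close} if they can be parametrized so that their times differ by at most $\Delta_1$ and their positions by at most $\Delta_2$. Under concatenation, the errors $\Delta_1$ add up, whereas only the largest $\Delta_2$ counts. For random curves, let $\mathcal W$ be the Kantorovich distance associated with the infimum of $1\wedge(\Delta_1/t+\Delta_2/N)$.

\emph{Marks of level $i$} are the points $(s,u)$ of a Poisson process of intensity $\mathrm ds\otimes\nu_i$, independent of everything else. A path $\omega$ with marks defines a curve: follow $\omega$ in zero time, and wait for a time $u+\bar u$ at $\omega(s)$ for each mark $(s,u)$. We define $H_*(s)$ as the sum of $u+\bar u$ over the marks of all levels in $[0,s]$. Let $\cY_*$ be the curve defined by $B$ and these marks, stopped after the $\lceil L\rceil$-th mark of level $J$.

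For $x\ne y$, let $\sQ_j(x,y)$ be the law of the following marked path. Choose $T$ with density
\begin{equation}\label{lawT}
\pp_T(y-x)e^{-m_jT}/\sG_{m_j}(y-x).
\end{equation}
Set $\omega(sT)=x+s(y-x)+\sigma\sqrt T\,\bb(s)$, where $\bb$ is a standard Brownian bridge on $[0,1]$. Add the marks of levels $j_*,\dots,j-1$ in $[0,T]$. If $\rho=|y-x|\lesssim R_j$, then $\rho^2\lesssim T\lesssim R_j^2$ w.o.p. Since $\rho^2/(2\sigma^2T)+mT\ge\sqrt{2m}\rho/\sigma$, we also have
\begin{equation}\label{tailT}
\sQ_j(x,y)[T>\lambda^2]\le C(\rho/\lambda)^{d-2}.
\end{equation}
The \emph{hybrid curve} $\cY_j$ starts from $0$, waits for a time $u+\bar u$ at each point $(z,u)$ of the skeleton of level $j$, and joins consecutive sites by independent curves of law $\sQ_j$.

Finally, let $\cY$ be the completed graph of the part of $X$ considered above, with the time spent at $z$ during each loop of level $J$ at $z$ cut off at $u_J$. This does not affect the graph before time $u_J$, and $u_J\ge2Jt$ if $M$ is large.

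We shall use repeatedly that, by monotonicity in $j$,
\begin{equation}\label{budget}
\frac{N^2}{R_j^2}\,\frac{\theta_j\eta_j}{t}\le Ct^{\alpha-1}\theta_j^{1-\alpha-\gamma_d}\le Ce_t\qquad(j_*\le j\le J).
\end{equation}

\begin{prop}\label{bottom}
We have $\mathcal W(\cY,\cY_{j_*})\lesssim e_t$.
\end{prop}

\begin{proof}
Match each loop with its waiting period, and each excursion of level $j_*$ with its bridge. We may exclude that one of the arrivals in $\cD_J$ is at the origin, as this has probability $\tO(\eta_J)$. By \eqref{azuma}, the loops of level $j$ are w.o.p.\ among those that follow the first $\tO(N^2/R_j^2)$ arrivals in $\cD_j$.

\emph{Errors in space.} The excursions and the bridges have diameter $\tO(R_*)$ w.o.p. A loop of level $j$ has diameter $\tO(R_j)$ w.o.p., and by \eqref{Gupper} it reaches distance $\lambda$ with probability $\tO(\lambda^{2-d})$. Off a negligible event, the $d$-th moment of its diameter is thus $\tO(R_j^2)$. Summing over all loops, we see that the largest diameter has expectation $\tO(N^{2/d})$.

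\emph{Shallow sites.} Under $\P\otimes\PP_0$, the environment viewed by $\hX$ is stationary and reversible \cite[Proposition~2.1]{Mou}. For such a process and a centred function $V$, the supremum over $s\le n$ of $|\int_0^sV|^2$ has expectation at most $Cn\|V\|_{-1}^2$, where $\|\cdot\|_{-1}$ is the norm dual to the Dirichlet form \cite[Chapter~2]{KLO}. Since $\cc\ge1$, this norm is at most the one for the simple random walk. As $d\ge3$, the latter is at most $C\|V\|_2$ when $V$ depends only on $\tau_0$. The time spent by $X$ on shallow sites, while $\hX$ runs for a time $s\lesssim N^2$, is therefore $\bar um_{j_*}s$, up to a uniform error of averaged mean $\tO(N\theta_*)$. As $N$ is dyadic, Markov's inequality and the Borel--Cantelli lemma give the same bound under $\PP_0$, at the price of a factor $L$. By \eqref{azuma}, we may replace $m_{j_*}s$ by the number of arrivals in $\cD_{j_*}$. The total error is $\tO(N\theta_*+N^2\theta_*\eta_*/R_*^2)=\tO(te_t)$.

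\emph{Discarded sites.} By stationarity, the averaged mean time spent by $X$ on the discarded sites of level $j<J$ is $\tO(N^2\theta_jR_j^{-3})$. By \eqref{Gupper}, the averaged probability of meeting a discarded site of level $J$ is $\tO(N^2N^{-3})$. Both bounds become quenched as above.

\emph{Visits inside loops.} During a loop of level $j$ at $z$, the expected time spent by $\hX$ at $y\in\cD_{j_*}\setminus\{z\}$ and the expected number of arrivals at $y$ are $\tO(G(z,y)^2)$. Only sites $y$ of level $i<j$ can be visited, and they are at distance more than $\ell_i$ from $z$. The arrivals at $z$ inside the loop are no more numerous than the other ones. By Proposition~\ref{alloc}(1), the time spent by $X$ at these sites $y$, together with $\bar u$ for each arrival inside the loop, has mean
$$
\lesssim\sum_{i<j}\theta_i\big(\ell_i^{4-2d}+R_j/R_i^2\big)\lesssim\theta_j\eta_j .
$$

Finally, rounding, and truncation at the levels below $J$, cost at most $2$ per loop on average if $M$ is large. All the errors in time are covered by \eqref{budget}.
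\end{proof}

\section{From one scale to the next}\label{s:scale}

The following lemma compares one step of the skeleton with one Brownian step, after both space and time have been slightly smoothed. Let
$$
\zeta(T)=(r^2/T)^{d/2}e^{-\ell^2/(4\sigma^2T)}\1_{\{0<T\le r^2\}},
$$
and note that $\int\zeta\le Cr^d\ell^{2-d}\lesssim\eta R^2$.

\begin{lem}\label{onestep}
Let $z,\tilde z\in\cD_j$, let $|h-(\tilde z-z)|\le2r$, and let $T'=T+2r^2$ satisfy $|h|^2\lesssim T'\lesssim R^2$. Then
$$
g_{\tilde z}P_j(z,\tilde z)\,\frac{\pp_T(\tilde z-z)e^{-m_jT}}{\sG_{m_j}(\tilde z-z)}
=\Big(1+\tO\Big(1\wedge\frac r{|h|}+\zeta(T)\Big)\Big)\pp_{T'}(h)e^{-m_jT'},
$$
where the left side is read as $0$ if $z=\tilde z$ or $T\le0$.
\end{lem}

\begin{proof}
If $z=\tilde z$ or $T\le0$, then $|h|\lesssim r$ and there is nothing to prove. Otherwise, the error in Proposition~\ref{trace}(2) and the change in the exponential factor are both $\tO(1\wedge r/|h|)$. It remains to compare the Gaussian densities. If $T'\ge L^Cr^2$, their ratio is $1+\tO(r/\sqrt{T'})$, which is enough. If $T'<L^Cr^2$, then $|h|\lesssim r$, and only an upper bound is needed. We use $(b+b')^2/(s+s')\le b^2/s+b'^2/s'$. For $T>r^2$ it gives $|h|^2/T'\le|\tilde z-z|^2/T+2$, so the ratio is bounded. For $T\le r^2$ it gives $|h|^2/T'\le|\tilde z-z|^2/(2T)+4$. As $|\tilde z-z|>\ell$, the ratio is then at most $C\zeta(T)$.
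\end{proof}

Let $j<J$, and let $x,y$ be consecutive sites of the skeleton of level $j+1$. Denote by $\sP(x,y)$ the conditional law of the piece of $\cY_j$ that joins them.

\begin{prop}\label{refine}
Suppose $\rho=|y-x|\lesssim R$, and let $\kappa=1\wedge(r/\rho)$. The laws $\sP(x,y)$ and $\sQ_{j+1}(x,y)$ can be coupled so that, off an event of probability $\eps(x,y)$, the curves are $(\Delta_1,\Delta_2)$-close, with
$$
\mathbf E[\Delta_1]\lesssim\kappa\theta_j,\qquad\mathbf E[\Delta_2^d]\lesssim R^2(1+\kappa^d\rho^{d-2}).
$$
Moreover, $\sum_yP_{j+1}(x,y)\eps(x,y)$ is negligible.
\end{prop}

\begin{proof}
Write $\sQ=\sQ_{j+1}(x,y)$, and note that $\eta\lesssim\kappa$.

\emph{Step 1: smoothing.} The sites $z_0=x,z_1,\dots,z_k,z_{k+1}=y$ of the finer skeleton form the chain $P_j$, conditioned to make its first return to $\cD_{j+1}$ at $y$. This return occurs at $x$ with probability $\tO(\eta)$, by \eqref{Gupper}. The conditioning event thus has probability
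\begin{equation}\label{norm}
(1+\tO(\eta))P_{j+1}(x,y)=\big(1+\tO(\eta+\rho^{-1})\big)g_y^{-1}\sG_{m_{j+1}}(y-x).
\end{equation}
Given the sites, the attached integers $u^1,\dots,u^k$ are independent. By \eqref{qsens}, the law of $u^i$ is $(1+\tO(\eta))g_{z_i}w^j_{z_i}(\cdot)$.

For $1\le i\le k$, move $z_i$ to an independent point $z_i'$, drawn from the measure $\Lambda_{z_i}$ associated with $u^i$ in Proposition~\ref{alloc}. Keep $z_0'=x$ and $z'_{k+1}=y$. Replace the duration $T_i$ of each bridge by $T_i'=T_i+2r^2$, keeping its standard bridge $\bb$ and adding the missing marks of lower levels. We obtain a path $\omega$ from $x$ to $y$, of duration $T=\sum T_i'$. We regard its $k$ junctions as marks of level $j$, and call $\sP'$ its law. The mean waiting time produced by the marks of levels at most $j$, per unit of duration, is
\begin{equation}\label{rate}
\sum_{i\le j}\sum_u(u+\bar u)\nu_i(u)\lesssim\theta_j/R^2 .
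\end{equation}
When $k\lesssim1$, the smoothing therefore costs $\tO(r)$ in space w.o.p., and $\tO(\eta^2\theta_j)$ in mean time.

\emph{Step 2: a good event.} Put $h_i=z'_{i+1}-z'_i$. For a large constant $A$, let $\cG$ be the event that
\begin{gather*}
k\le L^A,\qquad T\le L^AR^2,\qquad|h_i|^2\le L^AT_i'\ \text{ for all }i,\qquad\sup|\omega-x|^2\le L^AT,\\
\sup_{v\in\R^d}\int_0^T\Big(1\wedge\frac r{|\omega(s)-v|}\Big)\dd s\le L^ArR .
\end{gather*}
This event holds w.o.p.\ under $\sQ$. It also holds w.o.p.\ under $\sP'$, on average over $y$ with respect to $P_{j+1}(x,\cdot)$. Indeed, Proposition~\ref{trace}(1) and \eqref{azuma} bound $k$ and the steps $|z_{i+1}-z_i|$. The other conditions of the first line then follow from \eqref{lawT} and Gaussian tails.

For the last condition, consider the first half of a bridge of duration $\tO(R^2)$; the second half is treated by time reversal. Given the past at time $s$, the position at a later time $s'$ is Gaussian, with variance at least $\sigma^2(s'-s)/2$. For fixed $v$, the conditional mean of the remaining integral is thus $\tO(rR)$. Iterating this bound gives an exponential tail on that scale. A union bound over a fine net of points $v$ concludes. We take $\eps(x,y)$ to be a constant times $\sP'[\cG^c]$, plus a negligible term.

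\emph{Step 3: comparison of densities.} As $m_j-m_{j+1}$ is the total mass of $\nu_j$, the density of $(k,(z_i'),(u^i),(T_i'))$ under $\sQ$ is
$$
\sG_{m_{j+1}}(y-x)^{-1}\prod_{i=1}^k\nu_j(u^i)\prod_{i=0}^k\pp_{T'_i}(h_i)e^{-m_jT_i'} .
$$
Given these variables, $\sP'$ and $\sQ$ agree. To compute the density under $\sP'$, we apply Lemma~\ref{onestep} to each step, sum over the $z_i$ with Proposition~\ref{alloc}(2), and divide by \eqref{norm}. On $\cG$, we obtain
\begin{equation}\label{density}
\Big|\frac{\mathrm d\sP'}{\mathrm d\sQ}-1\Big|\le L^C\kappa+2\sum_{\emptyset\ne I\subseteq\{0,\dots,k\}}\ \prod_{i\in I}\epsilon(s_i,s_{i+1}).
\end{equation}
Here $s_1<\dots<s_k$ are the times of the marks of level $j$, $s_0=0$, $s_{k+1}=T$, and
$$
\epsilon(s,s')=L^C\Big(1\wedge\frac r{|\omega(s')-\omega(s)|}+\zeta(|s'-s|-2r^2)\Big).
$$

The right side of \eqref{density} is not always small, but its average over the marks is. Under $\sQ$ and given $(T,\omega)$, the $s_i$ form a Poisson process of rate $\nu=m_j-m_{j+1}$. If $\omega$ satisfies the last condition in $\cG$, then
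$$
b:=\nu\sup_s\int_0^T\epsilon(s,s')\dd s'\lesssim\eta .
$$
Fix $k$, and a set $I$ with $|I|=n\le k$. The gaps in $I$ form chains, none of which links $0$ to $T$. We can thus integrate out $n$ of the points one after another, gaining a factor $b$ each time. What remains is at most $e^{-\nu T}(\nu T)^{k-n}/(k-n)!$. On $\cG$ there are at most $(L^A+1)^n$ such sets $I$, so all these terms contribute $\tO(\eta)$.

It remains to treat $I=\{0,\dots,k\}$. Call the pair $x,y$ \emph{distant} if $\rho\ge L^{C_1}r$, with $C_1$ a large constant. For a distant pair, some gap has $|h_i|\ge\rho/(k+1)$. On $\cG$, this gap has $T_i'>3r^2$, so $\epsilon(s_i,s_{i+1})\lesssim\kappa$. For other pairs we have $1\lesssim\kappa$, and the longest gap satisfies the same bound provided that $T>3(L^A+1)r^2$. Integrating out the other gaps gives $\tO(\kappa)\sum_k(k+1)b^k$. We have proved that
\begin{equation}\label{condmean}
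\sQ\Big[\Big|\frac{\mathrm d\sP'}{\mathrm d\sQ}-1\Big|\1_\cG\ \Big|\ T,\omega\Big]\lesssim\kappa ,
\end{equation}
always for distant pairs, and on $\{T>3(L^A+1)r^2\}$ for the others.

\emph{Step 4: the coupling.} If the pair is not distant, we couple $\sP'$ and $\sQ$ independently. On $\cG$, both curves have mean total time $\tO(\theta_j)$ and diameter $\tO(\sqrt T)$. By \eqref{tailT} and \eqref{condmean}, the mean of $T^{d/2}\1_\cG$ under either law is $\tO(r^d+\rho^{d-2}R^2)$. As $r^d\lesssim R^2$, this is the claim.

Let now the pair be distant. Keep $(T,\omega)$ and the marks of lower levels, and replace the marks of level $j$ by Poisson marks independent of them. By \eqref{condmean}, this can be done so that a change occurs with probability $\tO(\kappa)$, off the exceptional event. It causes no error in space, and a mean error $\tO(\kappa\theta_j)$ in time.

It remains to correct the law of $(T,\omega)$. Under $\sQ$, the density of $v=\log T$ is proportional to
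$$
\exp\big(-(d/2-1)v-\rho^2e^{-v}/(2\sigma^2)-m_{j+1}e^v\big).
$$
It is log-concave. At its mode we have $\rho^2e^{-v}/(2\sigma^2)\ge1/2$, so its logarithm is uniformly concave within distance $1$ of the mode. Hence its maximum is bounded below. By log-concavity, the density is then at least $c\min(F,1-F)$, where $F$ is the distribution function. We can therefore write $\log T=\Theta(\xi)$, where $\xi$ is a standard Gaussian and $0<\Theta'(\xi)\le C(1+|\xi|)$.

The pair $(T,\omega)$ is now parametrized by $(\xi,\bb)$. By \eqref{condmean} and Lemma~\ref{gauss}, its two laws can be coupled so that $\xi$ and $\bb$ move by $\tO(\kappa)$, off the exceptional event. W.o.p., $T$ then changes by a factor $1+\tO(\kappa)$, and the path moves by $\tO(\kappa\sqrt T)$. By \eqref{tailT}, the $d$-th moment of this displacement is $\tO(\kappa^d\rho^{d-2}R^2)$. Finally, rescale both durations to $1$, and couple the Poisson marks by thinning. By \eqref{rate}, the unmatched marks contribute a mean time $\tO(\kappa\theta_j)$.
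\end{proof}

\begin{prop}\label{hybrids}
We have $\mathcal W(\cY_j,\cY_{j+1})\lesssim e_t$ for $j_*\le j<J$, and $\mathcal W(\cY_J,\cY_*)\lesssim\eta_J$.
\end{prop}

\begin{proof}
Given the skeleton of level $j+1$, the pieces of $\cY_j$ are independent, and so are those of $\cY_{j+1}$. Apply Proposition~\ref{refine} to each of them. W.o.p., the pairs $(x,y)$ involved are among the first $\tO(N^2/R^2)$ steps of the chain $P_{j+1}$, and satisfy $|y-x|\lesssim R$. By \eqref{averages},
$$
\mathbf E\sum\Delta_1\lesssim N^2\theta_j\eta/R^2,\qquad\mathbf E\max\Delta_2\le\Big(\mathbf E\sum\Delta_2^d\Big)^{1/d}\lesssim N^{2/d}.
$$
The first claim follows from \eqref{budget}.

For the second, consider one step of $\cY_J$, from $x$ to $(z,u)$, with a bridge of duration $T$. Move $z$ to $z'$ and set $T'=T+2r^2$ as above. Apply Lemma~\ref{onestep} and Proposition~\ref{alloc}(2) to $h=z'-x$. Where $|h|^2\lesssim T'\lesssim N^2$, the density of $(h,u,T')$ is at least
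$$
\Big(1-L^C\Big(1\wedge\frac r{|h|}+\zeta(T'-2r^2)\Big)\Big)\,\nu_J(u)\,\pp_{T'}(h)e^{-m_JT'} .
$$
Without the first factor, this is the law of one step of $\cY_*$. The two laws are thus at total variation distance $\tO(\eta_J)$. We couple the $\lceil L\rceil$ steps successively. When all these couplings succeed, the errors add up to $\tO(r_J)$ in space and to $\tO(\eta_J^2\theta_J)$ in mean time.
\end{proof}

\section{Identification of the limit}\label{s:ident}

\begin{proof}[Proof of Theorem~\ref{coupling}]
There are at most $J$ levels, so Propositions~\ref{bottom} and~\ref{hybrids} give $\mathcal W(\cY,\cY_*)\lesssim e_t$. W.o.p., the curve $\cY_*$ lasts longer than $2Jt$, stays within distance $\tO(N)$ of the origin, and moves by $\tO(R_*)$ between consecutive marks. In particular, it is $(0,\tO(R_*))$-close to an initial part of the completed graph of $Z_*$. Lemma~\ref{metric} then gives $W(X^{(t)},Z_*^{(t)})\lesssim e_t$.

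We turn to \eqref{psistar}. By definition, $\psi_*(\lambda/t)=\sum_{j,u}(1-e^{-\lambda(u+\bar u)/t})\nu_j(u)$. If $M$ is large, undoing the rounding and the truncations changes this by $O(m_{j_*}/t+t^{-2})$. Without $\bar u$, the result would be $\E[\lambda\tau_0/(t+\lambda\tau_0g_0);\tau_0>\theta_*]$. The presence of $\bar u$ adds
$$
\lambda m_{j_*}\bar u/t+O(\theta_*t^{-1-\alpha}+\theta_*^2t^{-2}).
$$
The first term equals $\E[\lambda\tau_0/(t+\lambda\tau_0g_0);\tau_0\le\theta_*]+O(\theta_*^2t^{-2})$. All these errors are $o(1/t)$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We compare $Z_*$ and $Z$ using the same Brownian motion. Let $U=u_J$. Truncating the jumps of the subordinators at $U$ does not affect these processes before time $2Jt$. W.o.p., both subordinators exceed $2Jt$ at time $LN^2$. Two driftless subordinators, with L\'evy tails $\Pi$ and $\Pi'$, can be built from one Poisson process by inverting the tails. The sum of the absolute differences of their truncated jumps then has mean $\int_0^U|\Pi-\Pi'|$ per unit time. We apply this successively to the tail $\Pi_*$ of $H_*$ and to
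\begin{gather*}
\Pi_1(u)=\E\big[g_0^{-1}e^{-u/(\tau_0g_0)};\tau_0>\theta_*\big],\qquad
\Pi_2(u)=\E\big[\oG^{\,-1}e^{-u/(\tau_0\oG)};\tau_0>\theta_*\big],\\
\Pi_3(u)=\int_0^\infty\E\big[\oG^{\,-1}e^{-u/(y\oG)}\big]\frac{\alpha\dd y}{y^{\alpha+1}} .
\end{gather*}
By \eqref{psi}, $\Pi_3$ is the tail of $H$.

First, $\int_0^U|\Pi_*-\Pi_1|\le Cm_{j_*}(\bar u+1)\le C\theta_*^{1-\alpha}$. Next, $\Pi_1=\Pi_2$ if $a=0$. If $a>0$, Lemma~\ref{resist} gives
$$
\int_0^U|\Pi_1-\Pi_2|\le C\,\E[\oG^{\,-2}]\,\E[\tau_0^{-a}(\tau_0\wedge U)]\lesssim1+t^{1-\alpha-a}.
$$
Finally, we integrate by parts in $y$, using $0\le\partial_y[y(1-e^{-U/(y\oG)})]\le1\wedge(U/y\oG)^2$. We get
\begin{align*}
\int_0^U|\Pi_2-\Pi_3|&\le C\int_0^\infty\big|\P[\tau_0>y\vee\theta_*]-y^{-\alpha}\big|\,\big(1\wedge(U/y)^2\big)\dd y\\
&\lesssim\theta_*^{1-\alpha}+t^{1-\alpha-\beta}.
\end{align*}
Multiply these bounds by $LN^2/t$, and apply Lemma~\ref{metric} and Theorem~\ref{coupling}. This gives
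$$
W_t\lesssim t^{-\gamma_d}+t^{\alpha-1}\theta_*^{1-\alpha}+t^{-\beta}+t^{-a}\1_{\{a>0\}} .
$$
Since $\theta_*\le t^{\sqrt\delta}$, we conclude by letting $\delta$ tend to $0$ along a sequence.
\end{proof}

\section{Conclusion}\label{s:concl}

It remains to prove the lower bounds.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $\theta=\theta_J/L$, and define $\rho$ by $\rho^d=\theta^\alpha/L$. For a ball of radius $\rho$, the sum of $\theta^{-1}\tau_z\1_{\{\tau_z\le\theta\}}$ has a bounded exponential moment. W.o.p., it is thus at most $(\log N)^2$ for every such ball within distance $N^2$ of the origin. Before reaching distance $N^2$, the walk $\hX$ spends w.o.p.\ a time at most $(\log N)^3$ at each site. On these events, $X$ cannot spend a time $t/4$ in such a ball, before reaching distance $N^2$, unless the ball contains a site of depth greater than $\theta$.

On average over $\tau$, the point $2NZ(1)$ lies within distance $\rho$ of such a site with probability $O(1/L)$. By the Borel--Cantelli lemma, the corresponding probability given $\tau$ tends to $0$ almost surely. The same is true for $t^{\alpha/2}Z(1)$, whose density is at most $2^d$ times that of $2NZ(1)$.

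With a probability $c>0$, the process $Z$ is constant on $[1/4,1]$ and bounded by $1$ on $[0,1]$. Suppose that this happens, and that $d_2(f_2X^{(t)},f_2Z)<\rho t^{-\alpha/2}$. Then $X$ stays within distance $\rho$ of $t^{\alpha/2}Z(1)$ during $[t/2,3t/4]$, and has not yet reached distance $N^2$. By the above, this has probability $o(1)$ under any coupling. Hence $W_t\ge c'\rho t^{-\alpha/2}\ge L^{-1}t^{-\gamma_d}$ for large $t$.
\end{proof}

\noindent\textbf{Remark.} This argument also applies when $d=2$, where the normalization of $X$ contains a power of $\log t$ \cite{BC,Cer}. It shows that the distance to the limit is then $t^{-o(1)}$, in agreement with $\gamma_2=0$.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
By parts (1) and (2), we only need a lower bound when $\gamma<\gamma_d$. Consider
$$
F(x)=\int_0^\infty e^{-s}M_x(s)\dd s,\qquad M_x(s)=1\wedge\sup_{v\le s}|x(v)| .
$$
If $d_{n+2}(f_{n+2}x,f_{n+2}y)<\eps\le1$, then $M_x(s)\le M_y(s+\eps)+\eps$ for $s\le n$, and the same holds with $x$ and $y$ exchanged. By monotonicity, $\int_0^n|M_x-M_y|\le2(n+1)\eps$. Since $e>2$, it follows that $F$ is Lipschitz for $\mathfrak d$.

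The variable $H_*^{-1}(t\mathbf e)$ is exponential with parameter $\psi_*(1/t)$. Define $\Xi(\lambda)=\mathbf E[1\wedge\lambda^{-1/2}\sup_{v\le\mathbf e}|B_v|]$, which is a $C^1$ function with negative derivative. By Brownian scaling,
$$
\mathbf E[F(Z)]=\Xi(\psi(1)),\qquad\mathbf E\big[F(Z_*^{(t)})\big]=\Xi\big(t^\alpha\psi_*(1/t)\big)+\tO(R_*/N).
$$
For the Pareto law, \eqref{psi} and \eqref{psistar} give
\begin{multline*}
\psi(1/t)-\psi_*(1/t)\\
=\int_0^1\E\Big[\frac1{t+y\oG}\Big]\frac{\alpha\dd y}{y^{\alpha}}+\E\Big[\frac{\tau_0^2(g_0-\oG)}{(t+\tau_0g_0)(t+\tau_0\oG)}\Big]+o(1/t).
\end{multline*}
The first term is at least $c/t$, and the second is non-negative. If $a>0$, restrict the second to the event that $\tau_0\in[t,2t]$ and that all neighbours of $0$ have depth at most $2$. By Lemma~\ref{resist}, it is at least $ct^{-\alpha-a}$. Thus $t^\alpha\psi_*(1/t)\le\psi(1)-ct^{-\gamma}$, and Theorem~\ref{coupling} gives
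$$
W_t\ge ct^{-\gamma}-t^{C\delta}\big(t^{-\gamma_d}+t^{\alpha-1+\sqrt\delta(1-\alpha-\gamma_d)}\big).
$$
If $1-\alpha<\gamma_d$, then $C\delta+\sqrt\delta(1-\alpha-\gamma_d)<0$ for small $\delta$. Otherwise $\gamma<1-\alpha$. In both cases, the subtracted term is $o(t^{-\gamma})$ for small $\delta$.
\end{proof}

\section{Appendix}

\begin{lem}\label{resist}
The variable $\oG$ is independent of $\tau_0$, and
$$
g_0^{-1}\le\oG^{\,-1}\le C\sum_{|y|\le1}|\cC(y)| .
$$
If $a=0$, then $g_0=\oG$. If $a>0$, then
$$
\tau_0^{-a}\Big(\sum_{y\sim0}\tau_y^a\Big)^{-1}\le g_0-\oG\le\tau_0^{-a}.
$$
\end{lem}

\begin{proof}
The case $a=0$ is immediate, so let $a>0$. The number $g_0$ is the effective resistance from $0$ to infinity. Let $\mathcal R$ be the resistance from the set $\{|y|\le1\}$ to infinity, which does not involve $\tau_0$ (compare \cite[Appendix]{Mou}). Shorting the neighbours of $0$ together gives the lower bound on $g_0-\mathcal R$. The unit current from $\{|y|\le1\}$ leaves the neighbours of $0$ in non-negative amounts of sum one. Feeding these amounts from $0$ adds an energy at most $\tau_0^{-a}$, and Thomson's principle gives the upper bound. In particular, $\oG=\mathcal R$. Finally, apply Dirichlet's principle to the indicator of $\bigcup_{|y|\le1}\cC(y)$, whose boundary edges are not strong.
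\end{proof}

\begin{lem}\label{gauss}
Let $\sQ$ be the joint law of a standard Gaussian variable and an independent standard Brownian bridge, on $\R\times C([0,1],\R^d)$ with the supremum norm. Let $\kappa\le1/2$, and let $\sP$ be a probability measure such that $|\sP[E]-\sQ[E]|\le\kappa\sQ[E]+\eps$ for all Borel sets $E$. Then $\sP$ and $\sQ$ can be coupled at distance at most $C\kappa$, except on an event of probability at most $\eps$.
\end{lem}

\begin{proof}
Let $q=\sQ[E]$. The assumption, applied to $E$ and to its complement, gives $\sP[E]\le q+\kappa\min(q,1-q)+\eps$. Let $E^h$ be the $h$-neighbourhood of $E$, and let $F$ be the standard normal distribution function. The Gaussian isoperimetric inequality \cite{Bor} gives $\sQ[E^h]\ge F(F^{-1}(q)+ch)$. Since $F'\ge c\min(F,1-F)$, we obtain $\sP[E]\le\sQ[E^{C\kappa}]+\eps$ for all $E$. By Strassen's theorem \cite{Str}, this implies the existence of the coupling.
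\end{proof}

\begin{lem}\label{metric}
Let $x$ and $y$ be continuous functions or step functions, with jumps at most $\eps$ on $[0,J+1]$. Suppose that $|y|\le M'$ on this interval, and that initial parts of their completed graphs, covering this interval, are $(\eps,\eps)$-close. Then $\mathfrak d(x,y)\le C(1+M')\eps+2^{-J}$.
\end{lem}

\begin{proof}
We may assume that $\eps$ is small. Replace the jumps by steep linear pieces, and perturb the two parametrizations so that they become strictly increasing. This gives an increasing homeomorphism $\lambda$ with $\lambda(0)=0$, $|\lambda-\mathrm{id}|\le2\eps$ and $|x\circ\lambda-y|\le4\eps$ on $[0,J]$. For $n\le J$, make $\lambda$ affine on $[n-3\eps,n]$ with $\lambda(n)=n$. The function $f_n$ is $1$-Lipschitz and vanishes at $n$, so $d_n(f_nx,f_ny)\le C(1+M')\eps$. It remains to sum over $n$.
\end{proof}

\end{document}
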